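\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\DeclareMathOperator{\codim}{codim}
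\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Supp}{Supp}

\title[Artin vanishing on semi-abelian varieties]{Artin vanishing on semi-abelian varieties and abelian duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex quasi-projective variety with a proper morphism to a semi-abelian variety. We show that the homotopy dimension of $X$ equals the top degree of its rational cohomology, and we compute this number from the ranks of logarithmic one-forms on subvarieties. The proof rests on an optimal form of Artin's vanishing theorem on semi-abelian varieties. As applications, we prove the conjecture of Liu, Maxim and Wang on abelian duality spaces, characterize the abelian duality spaces of every dimension with finite Albanese map, and show that $X$ is affine if and only if it is Stein.
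\end{abstract}

\maketitle

\section{Introduction}

A complex affine variety of dimension $n$ has the homotopy type of a CW complex of dimension at most $n$ \cite{AF,Ham}. This fact and its sheaf-theoretic counterpart, Artin's vanishing theorem, underlie the Lefschetz hyperplane theorems and much of the theory of perverse sheaves. Goresky and MacPherson \cite{GM} extended it to manifolds which are proper over an affine variety. There the bound increases by the defect of semi-smallness of the map.

These theorems only give upper bounds. The actual homotopy dimension involves cohomology with arbitrary local coefficients, and in general it cannot be read off from Betti numbers. For instance, there are smooth affine surfaces which have the integral homology of a point but are not contractible \cite{GuM}.

This difficulty arises in the study of homological duality. Let $X$ be a connected space of finite homotopy type, and let $Q$ be a quotient of $\pi_1(X)$. Suppose that $H^i(X,\bZ[Q])$ vanishes for $i\neq d$, and is nonzero and torsion-free for $i=d$. Then $X$ is called a \emph{duality space} of dimension $d$ if $Q=\pi_1(X)$ \cite{BE}, and an \emph{abelian duality space} of dimension $d$ if $Q=H_1(X,\bZ)$ \cite{DSY}. Abelian duality forces the cohomology jump loci to propagate, and it holds for the complements of many arrangements \cite{DSY,DS}. The problem of classifying the quasi-projective manifolds with this property was raised in \cite{LMW1}.

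Liu, Maxim and Wang \cite{LMW} approached it through perverse sheaves on semi-abelian varieties, building on \cite{GL,Sch,BSS}. They showed that a smooth $n$-dimensional variety is an abelian duality space of dimension $n$ if its Albanese map is proper and semi-small and it has the homotopy type of an $n$-dimensional complex. In \cite[Section 7.3]{LMW} they conjectured the converse for varieties with proper Albanese map. They observed that semi-smallness follows from the decomposition theorem, so the open point was the homotopy dimension. In this paper we determine the homotopy dimension of every variety, smooth or not, which is proper over a semi-abelian variety.

\subsection{Main results}
Varieties are complex, reduced and quasi-projective, and may be reducible. Let
$$1\to T\to G\to A\to 1$$
be a semi-abelian variety, with $T\cong(\bC^*)^m$ and $A$ an abelian variety of dimension $g$. The forms $dt_j/t_j$ on $T$ extend to one-forms $\omega_1,\dots,\omega_m$ on $G$ with purely imaginary periods (see Section \ref{forms}). Let $f:X\to G$ be a proper morphism. For an irreducible locally closed subvariety $W\subset X$, let $\delta(W)$ be the dimension of the common kernel of the $f^*\omega_j$ on the tangent space of $W$ at a general point. Set
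$$h(X):=\max_{W}\,\{\dim W+\delta(W)\}.$$

\begin{theorem}\label{main}
Let $f:X\to G$ be a proper morphism from a nonempty variety to a semi-abelian variety, and let $h=h(X)$. Then:
\begin{enumerate}
\item[(a)] $X$ is homotopy equivalent to a finite CW complex of dimension $h$;
\item[(b)] $H^h(X,\bQ)\neq 0$.
\end{enumerate}
Thus the homotopy dimension of $X$ is the largest $i$ with $b_i(X)\neq 0$.
\end{theorem}

In particular, $h(X)$ does not depend on $f$. We deduce Theorem \ref{main} from a vanishing theorem for sheaves. A sheaf of abelian groups is \emph{weakly constructible} if it is locally constant along the strata of a finite algebraic stratification. Its stalks need not be finitely generated.

\begin{theorem}\label{artin}
Let $f:X\to G$ be as above.
\begin{enumerate}
\item[(a)] Let $\sF$ be a weakly constructible sheaf on $X$. Suppose that $\dim W+\delta(W)\leq e$ for every irreducible locally closed $W\subset X$ on which all stalks of $\sF$ are nonzero. Then $H^i(X,\sF)=0$ for $i>e$.
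\item[(b)] For every closed irreducible $W\subset X$, we have $H^{\dim W+\delta(W)}(W,\bQ)\neq 0$.
\end{enumerate}
\end{theorem}

\begin{rmk}
If $G=A\times T$, then $X$ is proper over the affine variety $T$, and $h(X)-\dim X$ is the defect of semi-smallness of $X\to T$. In this case the upper bounds above are those of Artin and Goresky--MacPherson. For a general extension there is no map to $T$. The forms $\omega_j$ only define a foliation, whose leaves are usually not closed, and $X$ need not be proper over any Stein space (Example \ref{cousin}).

Part (b) is in the spirit of Catanese's description of the Albanese dimension by cup products \cite{Ca}. Morse theory for invariant one-forms on subvarieties of $G$ was used earlier in \cite{LMW2}, to study infinite cyclic covers.
\end{rmk}

\subsection{Applications}
The equivalence of (1) and (5) below is the conjecture of Liu, Maxim and Wang. Condition (3) shows that abelian duality of dimension $n$ is decided by the Betti numbers alone.

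\begin{theorem}\label{conj}
Let $X$ be a smooth connected variety of dimension $n$ with proper Albanese map $\alb:X\to\Alb(X)$. The following are equivalent:
\begin{enumerate}
\item $X$ is an abelian duality space of dimension $n$;
\item $X$ is a duality space of dimension $n$;
\item $b_i(X)=0$ for all $i>n$;
\item $\delta(W)\leq\codim W$ for every irreducible subvariety $W\subset X$;
\item $\alb$ is semi-small, and $X$ is homotopy equivalent to a finite CW complex of dimension $n$.
\end{enumerate}
\end{theorem}

When the Albanese map is finite, we can treat abelian duality of every dimension. Let $a(X)$ be the largest dimension of the abelian part of a semi-abelian variety acting algebraically and faithfully on $X$.

\begin{theorem}\label{class}
Let $X$ be a smooth connected variety of dimension $n$ with finite Albanese map. Then $X$ is an abelian duality space if and only if $b_i(X)=0$ for all $i>n+a(X)$. In that case:
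\begin{enumerate}
\item[(i)] the duality dimension is $n+a(X)$;
\item[(ii)] a finite \'etale cover of $X$ is a principal bundle, under a semi-abelian variety, over a variety satisfying the equivalent conditions of Theorem \ref{conj}.
\end{enumerate}
\end{theorem}

Finally, we obtain a converse to the Andreotti--Frankel theorem.

\begin{theorem}\label{stein}
Let $f:X\to G$ be proper. The following are equivalent:
\begin{enumerate}
\item $X$ is affine;
\item $X$ is Stein;
\item $b_i(W)=0$ for every closed irreducible $W\subset X$ and every $i>\dim W$;
\item $\delta(W)=0$ for every irreducible $W\subset X$.
\end{enumerate}
\end{theorem}

Theorem \ref{stein} fails for other commutative algebraic groups: by an example of Serre, the universal vector extension of an elliptic curve is Stein but not affine \cite[Chapter VI]{Ha}. Example \ref{acyclic} shows that properness cannot be dropped from Theorems \ref{main} and \ref{conj}. We do not address the classification of abelian duality spaces whose Albanese map is not proper.

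\subsection{Summary}
In Section \ref{forms}, we construct the forms $\omega_j$ and prove the non-vanishing statement of Theorem \ref{artin}.

Section \ref{morse} contains a Morse-theoretic lemma on ample divisors whose coefficients have both signs.

In Section \ref{van}, we prove the vanishing statement. When $\delta=0$, the boundary divisor is nef and big, and a small perturbation of it is an ample divisor of this kind. Hypersurface sections then lower $\delta$ one step at a time.

Theorem \ref{main} is proved in Section \ref{hd}, and the applications are given in Section \ref{appl}.

\section{Logarithmic forms on semi-abelian varieties}\label{forms}
In this section, we set up notation and produce nonzero cohomology classes on the subvarieties of $X$.

\subsection{The forms $\omega_j$}
Fix an isomorphism $T\cong(\bC^*)^m$. Then $G$ is the fiber product over $A$ of the $\bC^*$-bundles of line bundles $L_1,\dots,L_m\in\Pic^0(A)$. Each $L_j$ carries a flat Hermitian metric. A local flat frame of norm one gives a fiber coordinate $t_j$, unique up to a constant of modulus one. Hence
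$$\ell_j:=\log|t_j|\qquad\text{and}\qquad\omega_j:=dt_j/t_j=2\partial\ell_j$$
are globally defined on $G$, and $\operatorname{Re}\omega_j=d\ell_j$. The map $\ell=(\ell_1,\dots,\ell_m):G\to\bR^m$ is proper.

Let $\overline G$ be the fiber product of the bundles $\mathbb P(L_j\oplus\sO_A)$, and let $\partial G=\overline G\setminus G$ be the reduced boundary divisor. The $\omega_j$ are logarithmic forms on the projective manifold $\overline G$, so they are algebraic. Give $\sO(\partial G)$ the smooth metric in which the canonical section has norm $\prod_j|t_j|/(1+|t_j|^2)$. Its Chern form is
\begin{equation}\label{alpha}
\alpha=\frac{\sqrt{-1}}{\pi}\sum_{j=1}^m\frac{dt_j\wedge d\bar t_j}{(1+|t_j|^2)^2}.
\end{equation}
This form is semi-positive on $\overline G$. On $G$, its kernel is the common kernel of the $\omega_j$.

Let $f:X\to G$ be proper. We use the same letters for $t_j,\ell,\omega_j,\alpha$ and their pullbacks. For $W\subset X$ irreducible and locally closed, let $r(W)$ be the dimension of the span of the $\omega_j$ in the cotangent space of $W$ at a general point. Then $\delta(W)=\dim W-r(W)$. Since the $\omega_j$ vanish along the fibers of $f$,
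\begin{equation}\label{fiber}
\delta(W)\geq\dim W-\dim f(W).
\end{equation}

\begin{defn}
A locally closed subvariety $S\subset X$ is \emph{regular} if it is smooth and irreducible, and the span of the $\omega_j$ has dimension $r(S)$ at every point of $S$.
\end{defn}

Every irreducible subvariety has a dense open subset which is regular. On a regular $S$, the local maps $(t_1,\dots,t_m)$ have constant rank, and their fibers are the local leaves of a foliation of dimension $\delta(S)$. Comparing tangent spaces gives
\begin{equation}\label{mono}
\delta(W)\leq\delta(S)\quad\text{for every irreducible } W\subset S.
\end{equation}

\subsection{Models}
Choose a projective variety $\overline X$ containing $X$ as a dense open subset, such that $f$ extends to $\bar f:\overline X\to\overline G$. Since $f$ is proper, $X=\bar f^{-1}(G)$.

\begin{defn}
Let $S\subset X$ be smooth, irreducible and locally closed. A \emph{model} of $S$ is a smooth projective compactification $Y$ of $S$ such that $Y\setminus S$ is a simple normal crossing divisor and $S\to X$ extends to a morphism $Y\to\overline X$. We write $D_+$ for the reduced preimage of $\partial G$, and $D_-$ for the sum of the other components of $Y\setminus S$. We put $Y^\circ=Y\setminus D_+$.
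\end{defn}

Models exist by resolution of singularities. The map $Y^\circ\to X$ is proper. Writing $j_!$ for extension by zero, we therefore have
\begin{equation}\label{model}
H^i(X,j_!\sF)\cong H^i(Y^\circ,j_!\sF)
\end{equation}
for every sheaf $\sF$ on $S$.

\subsection{Non-vanishing}
For $G=T$, the dimension estimate in the next proof is part of the theorem of Bergman and Bieri--Groves on logarithmic limit sets \cite{Be,BG}.

\begin{lm}\label{proper}
Let $Y$ be a model of $S$, and let $r=r(S)$. For a general linear map $\Lambda:\bR^m\to\bR^r$, the map $\lambda=\Lambda\circ\ell:Y^\circ\to\bR^r$ is proper, and $\partial\lambda_1\wedge\dots\wedge\partial\lambda_r$ is not identically zero.
\end{lm}

\begin{proof}
Let $y\in Y$, and choose coordinates centered at $y$ in which $D_+=\{z_1\cdots z_s=0\}$. Near $y$, the divisor of the meromorphic function $t_j$ is supported on $D_+$. So $t_j=u_j\prod_i z_i^{v_{ij}}$ for a unit $u_j$ and integers $v_{ij}$. With $v_i=(v_{i1},\dots,v_{im})$, we get
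$$\ell=\sum_{i=1}^s v_i\log|z_i|+O(1).$$
Suppose that the matrix $(v_{ij})$ has a nonzero minor, with rows $i_1,\dots,i_k$ and columns $j_1,\dots,j_k$. This minor is the value at $y$ of the coefficient of $\frac{dz_{i_1}}{z_{i_1}}\wedge\dots\wedge\frac{dz_{i_k}}{z_{i_k}}$ in the logarithmic form $\omega_{j_1}\wedge\dots\wedge\omega_{j_k}$. Hence $k\leq r$, and the $v_i$ span a subspace of dimension at most $r$.

As $Y$ is compact, $\ell(Y^\circ)$ lies within bounded distance of finitely many linear subspaces of dimension at most $r$. A general $\Lambda$ is injective on each of them, so $|\ell|\leq C(|\lambda|+1)$ on $Y^\circ$ for some $C$. Since $\ell$ is proper on $Y^\circ$, so is $\lambda$.

The second property is a nonempty Zariski open condition on complex $r\times m$ matrices. It therefore holds for a general real matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{artin}(b)]
Let $S$ be the smooth locus of $W$, let $Y$ be a model of $S$, and put $r=r(W)$ and $\delta=\delta(W)$. Choose $\lambda$ as in Lemma \ref{proper}, and write
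$$\sigma_k:=2\partial\lambda_k=d\lambda_k+\sqrt{-1}\,\tau_k .$$
The $\tau_k$ are closed real one-forms pulled back from $G$. Let $\theta$ be the pullback to $Y^\circ$ of the Fubini--Study form of a projective embedding of $X$. It is semi-positive, and it is positive on $S$. The closed form
$$\gamma=\tau_1\wedge\dots\wedge\tau_r\wedge\theta^{\delta}$$
has degree $r+2\delta=\dim W+\delta$, and its class is pulled back from $W$. So it suffices to show that $\gamma$ is not exact on $Y^\circ$.

Pick $x\in S$ at which $\sigma_1\wedge\dots\wedge\sigma_r\neq0$. Pick a smooth compactly supported function $\rho\geq0$ on $\bR^r$ with $\rho(\lambda(x))>0$. The form $\beta=\rho(\lambda)\,d\lambda_1\wedge\dots\wedge d\lambda_r$ is closed, and it has compact support because $\lambda$ is proper. We have
$$\int_{Y^\circ}\beta\wedge\gamma=\pm\int_{Y^\circ}\rho(\lambda)\,\Big(\prod_{k=1}^r\tfrac{\sqrt{-1}}{2}\,\sigma_k\wedge\bar\sigma_k\Big)\wedge\theta^{\delta}.$$
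The integrand on the right is nonnegative, and it is positive at $x$. By Stokes' theorem, $\gamma$ is not exact.
\end{proof}

\section{Morse theory of an ample divisor with signs}\label{morse}
In this section, we prove a relative form of the Andreotti--Frankel theorem. The Morse function is the classical one \cite{AF,Bo}, except that the section of the ample line bundle is allowed to have poles. We include the proof because zeros and poles may meet.

\begin{lm}\label{signs}
Let $Y$ be a connected projective manifold of dimension $d>0$. Let $\sum a_iD_i$ be an ample $\bQ$-divisor with simple normal crossing support and all $a_i\neq0$. Put
$$D_+=\bigcup_{a_i>0}D_i,\qquad D_-=\bigcup_{a_i<0}D_i,\qquad Y^\circ=Y\setminus D_+,\qquad S=Y^\circ\setminus D_- .$$
\begin{enumerate}
\item[(i)] Up to homotopy, $Y^\circ$ is obtained from $D_-\cap Y^\circ$ by attaching finitely many cells of dimension at most $d$.
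\item[(ii)] For every local system $\sA$ of abelian groups on $S$, we have $H^k(Y^\circ,j_!\sA)=0$ for $k>d$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $s_i$ be the canonical section of $\sO(D_i)$. By ampleness, we can choose Hermitian metrics on these bundles so that
$$\varphi=-\sum_i a_i\log\|s_i\|$$
is strictly plurisubharmonic on $S$.

\emph{Step 1: a vector field near the boundary.} Let $y\in Y\setminus S$ lie exactly on $D_1,\dots,D_s$. Choose coordinates centered at $y$ with $D_i=\{z_i=0\}$, put $r_i=|z_i|$, and set
$$\xi_y=-\sum_{i=1}^s\sign(a_i)\,r_i\frac{\partial}{\partial r_i}.$$
Near $y$, we have
$$\xi_y\log\|s_i\|=-\sign(a_i)+O(|z|)\quad(i\leq s),\qquad \xi_y\varphi=\sum_{i=1}^s|a_i|+O(|z|).$$
Patch these fields by a partition of unity, using small charts whose closures meet only the $D_i$ through their centers. We obtain a vector field $\xi$ near $Y\setminus S$ such that
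\begin{equation}\label{field}
\xi\varphi>0,\qquad\text{and}\qquad \sign(a_i)\,\xi\log\|s_i\|<0\ \text{ near } D_i .
\end{equation}
In particular, the critical set of $\varphi$ is compact. After a $C^2$-small perturbation with compact support in $S$, we may assume that $\varphi$ is a Morse function. It is still strictly plurisubharmonic, so its finitely many critical points have index at most $d$. Extend $\xi$ from a smaller neighborhood of $Y\setminus S$ to a gradient-like vector field for $\varphi$ on $S$.

\emph{Step 2: cells.} For small $\epsilon>0$, the set
$$M=\{\|s_i\|\geq\epsilon\text{ for all }i\}$$
is a compact manifold with corners, with all critical points in its interior. Let $M_-$ be the union of the faces $\{\|s_i\|=\epsilon\}$ with $a_i<0$. By \eqref{field}, a trajectory of $-\xi$ can leave $M$ only through $M_-$, and it leaves as soon as it reaches $M_-$. So the flow of $-\xi$, stopped at $M_-$, is a continuous semiflow on $M$.

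The usual deformation arguments of Morse theory now apply to the sets $M_-\cup\{\varphi\leq c\}$. They show that, up to homotopy, $M$ is obtained from $M_-$ by attaching one cell for each critical point, of dimension equal to its index.

\emph{Step 3: comparison.} Let $\widehat Y$ be the real oriented blow-up of $Y$ along all the $D_i$, and let $\partial_\pm$ be the preimage of $D_\pm$. The manifold $M$ is obtained from $\widehat Y$ by removing collars of its faces, so $(M,M_-)\cong(\widehat Y,\partial_-)$. The inclusion
$$(\widehat Y\setminus\partial_+,\ \partial_-\setminus\partial_+)\hookrightarrow(\widehat Y,\partial_-)$$
is a homotopy equivalence of pairs. Finally, $Y^\circ$ is obtained by gluing $\widehat Y\setminus\partial_+$ to $D_-\cap Y^\circ$ along the proper map $\partial_-\setminus\partial_+\to D_-\cap Y^\circ$. This proves (i). It also identifies $H^k(Y^\circ,j_!\sA)$ with $H^k(M,M_-;\sA)$, which proves (ii).
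\end{proof}

\section{Artin vanishing on semi-abelian varieties}\label{van}
This section is devoted to Theorem \ref{artin}(a). We need two lemmas, one for $\delta=0$ and one for $\delta>0$.

\begin{lm}\label{big}
Let $W\subset X$ be irreducible and locally closed, with $\dim W=d>0$ and $\delta(W)=0$. Then some smooth dense open $S\subset W$ has a model $Y$ with the following property: there is an ample $\bQ$-divisor supported on $Y\setminus S$, with positive coefficients along $D_+$ and negative coefficients along $D_-$.
\end{lm}

\begin{proof}
Let $Y_0$ be a model of the smooth locus $S_0$ of $W$, and let $D_0$ be the pullback of $\partial G$ to $Y_0$. The class of $D_0$ is represented by the semi-positive form $\alpha$ of \eqref{alpha}. Since $\delta(W)=0$, this form is positive at a general point. So $D_0$ is nef and $D_0^d>0$, and therefore $D_0$ is big \cite[Theorem 2.2.16]{La}.

By Kodaira's lemma \cite[Corollary 2.2.7]{La}, $D_0-E$ is ample for some effective $\bQ$-divisor $E$. Then
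$$D_0-\epsilon E=(1-\epsilon)D_0+\epsilon(D_0-E)$$
is ample for all rational $0<\epsilon\leq1$.

Put $S=S_0\setminus\Supp E$. Let $\mu:Y\to Y_0$ be a sequence of blow-ups, with centers outside $S$, which makes $Y$ a model of $S$. Choose an effective $\mu$-exceptional divisor $F$ such that $-F$ is $\mu$-ample. For rational numbers $1\gg\epsilon\gg\epsilon'\gg\epsilon''>0$, the divisor
$$\mu^*D_0-\epsilon\mu^*E-\epsilon'F-\epsilon''(D_++D_-)$$
is ample and supported on $Y\setminus S$. Its coefficients have the required signs, because $\mu^*D_0$ is effective with support exactly $D_+$.
\end{proof}

\begin{lm}\label{cut}
Let $S\subset X$ be regular with $\delta(S)>0$, and let $Y$ be a model of $S$. Then there is a smooth very ample divisor $H\subset Y$ such that $H+D_++D_-$ has simple normal crossings and
$$\delta(W)\leq\delta(S)-1\quad\text{for every irreducible }W\subset S\cap H.$$
\end{lm}

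\begin{proof}
Let $d=\dim S$, and let $V=H^0(Y,\sO(d))$ for a very ample line bundle $\sO(1)$. The space $V$ separates $d$-jets. Cover $S$ by countably many coordinate charts in which the lines parallel to the first axis lie in leaves of the foliation.

For a point $x$ in such a chart, vanishing to order $d+1$ at $x$ along that line imposes $d+1$ independent linear conditions on $V$. The pairs $(x,s)$ satisfying these conditions form a complex manifold of dimension $\dim V-1$. Its image in $V$ has measure zero. So for almost every $s\in V$, the divisor $H=\{s=0\}$ contains no germ of a leaf. By Bertini's theorem, we may also arrange the smoothness and normal crossing conditions.

Let $W\subset S\cap H$ be irreducible. Near a general point of $W$, the fibers of $(t_1,\dots,t_m)$ on $W$ have dimension $\delta(W)$. Each lies in the intersection of $H$ with a leaf, and this intersection has dimension at most $\delta(S)-1$.
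\end{proof}

\begin{prop}\label{key}
Let $S\subset X$ be locally closed of dimension at most $d$, and let $q\geq0$. Suppose that $\delta(W)\leq q$ for every irreducible $W\subset S$. Then for every weakly constructible sheaf $\sF$ on $S$,
$$H^i(X,j_!\sF)=0\quad\text{for } i>d+q.$$
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $S'\subset S$ be closed of dimension less than $d$. By the induction hypothesis and the exact sequence
$$0\to j_!(\sF|_{S\setminus S'})\to j_!\sF\to j_!(\sF|_{S'})\to0,$$
we may replace $S$ by $S\setminus S'$. After doing so and passing to a connected component, we may assume that $S$ is regular of dimension $d$ and that $\sF$ is a local system. Put $\delta=\delta(S)\leq q$.

If $\delta=0$, shrink $S$ further as in Lemma \ref{big}. The claim then follows from \eqref{model} and Lemma \ref{signs}(ii).

Suppose that $\delta>0$. Choose a model $Y$ and a divisor $H$ as in Lemma \ref{cut}. Let $\sG=j_!\sF$ on $Y^\circ$, and let $\iota:H\cap Y^\circ\to Y^\circ$ be the inclusion. Near any point of $H\cap Y^\circ$, the pair $(Y^\circ,\sG)$ is the product of its restriction to $H$ with a disc. Indeed, $H+D_-$ has normal crossings, and $\sF$ is locally constant across $H$. Hence $\iota^!\sG\cong\iota^*\sG[-2]$, and we obtain an exact sequence
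$$H^{i-2}(H\cap Y^\circ,\sG)\to H^i(Y^\circ,\sG)\to H^i(Y^\circ\setminus H,\sG).$$
The group on the right vanishes for $i>d$. This is Lemma \ref{signs}(ii) for the ample divisor $H+\epsilon(D_+-D_-)$, with $\epsilon>0$ small and rational.

Since $H\cap Y^\circ\to X$ is proper, the group on the left is $H^{i-2}(X,j_!(\sF|_{S\cap H}))$. By Lemma \ref{cut} and the induction hypothesis, it vanishes for $i-2>(d-1)+(\delta-1)$. So $H^i(Y^\circ,\sG)=0$ for $i>d+\delta$, and we conclude by \eqref{model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{artin}(a)]
By Noetherian induction, $X$ is a disjoint union of regular subvarieties $S_1,\dots,S_N$ such that each $S_1\cup\dots\cup S_k$ is open and $\sF$ is locally constant on each $S_k$. Then $\sF$ has a finite filtration with graded pieces $j_!(\sF|_{S_k})$. By \eqref{mono} and Proposition \ref{key}, the $k$-th piece has no cohomology above degree $\dim S_k+\delta(S_k)$. If this piece is nonzero, then that number is at most $e$.
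\end{proof}

\section{Homotopy dimension}\label{hd}
In this section, we prove Theorem \ref{main}. We use the following result of Wall.

\begin{theorem}[{\cite[Theorems E and F]{Wa}}]\label{wall}
Let $K$ be a finite connected CW complex, and let $h\geq3$. Suppose that $H^i(K,\sA)=0$ for all $i>h$ and all local systems $\sA$ of abelian groups. Then $K$ is homotopy equivalent to a finite complex of dimension at most $h$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(b) Choose a closed irreducible $W$ with $\dim W+\delta(W)=h$. In the proof of Theorem \ref{artin}(b), the class of $\gamma$ is a product of classes from $H^1(G,\bR)$ and a power of the hyperplane class of $X$. So it is pulled back from $H^h(X,\bR)$. It is nonzero, and hence $H^h(X,\bQ)\neq0$.

(a) By (b), it is enough to find a finite complex of dimension at most $h$. We may assume that $X$ is connected. Every variety has the homotopy type of a finite CW complex. By Theorem \ref{artin}(a), every local system on $X$ has vanishing cohomology above degree $h$. If $h\geq3$, Theorem \ref{wall} applies.

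Let $h=2$. Then $\dim X\leq2$, and every two-dimensional component of $X$ has $\delta=0$. In each such component, choose a dense open subset as in Lemma \ref{big} which does not meet the other components. Let $X'$ be the complement in $X$ of these open sets. It has dimension at most one, so it is homotopy equivalent to a finite complex of dimension at most two. The space $X$ is obtained from $X'$ by gluing on the corresponding $Y^\circ$ along the proper maps $D_-\cap Y^\circ\to X'$. By Lemma \ref{signs}(i), this amounts up to homotopy to attaching finitely many cells of dimension at most two.

Let $h=1$. On a compact irreducible curve the harmonic functions $\ell_j$ are constant, so such a curve has $\delta=1$. Thus $X$ is a curve without compact components, and it is homotopy equivalent to a finite graph. If $h=0$, then $X$ is a point.
\end{proof}

\begin{ex}
Let $D_0,\dots,D_m$ be algebraically equivalent effective divisors on a projective manifold $Y$ of dimension $n$, with $\bigcap D_j=\emptyset$. Let $D$ be their union, and let $X=Y\setminus D$. The bundles $\sO(D_j-D_0)$ are pulled back from $\Pic^0(\Alb Y)$, and they are trivialized on $X$. This gives a morphism from $X$ to an extension of $\Alb Y$ by $(\bC^*)^m$. It is proper, because every point of $D$ lies on some $D_j$ but not on all of them.

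By duality, $H^i(Y,D;\bZ)\cong H_{2n-i}(X,\bZ)$. So Theorem \ref{main} gives an optimal Lefschetz theorem for the pair $(Y,D)$: the group $H^i(Y,D;\bZ)$ vanishes for $i<2n-h(X)$, and it is free of positive rank for $i=2n-h(X)$. The $D_j$ need not be linearly equivalent.
\end{ex}

\section{Applications}\label{appl}
We now apply these results to cohomology jump loci, to affineness, and to duality spaces.

\subsection{Cohomology jump loci}
Let $\sL_G$ be the tautological local system on $G$ with fiber $\bZ[\pi_1(G)]$. For a perverse sheaf $\sP$ on $G$ with coefficients in a field, its Mellin transform is $\sM_*(\sP)=R\Gamma(G,\sP\otimes_\bZ\sL_G)$. The jump locus $\sV^i(G,\sP)$ is the set of rank-one local systems $L$ with $H^i(G,\sP\otimes L)\neq0$. It is shown in \cite[Theorems 4.3 and 4.7]{LMW} that
\begin{equation}\label{lmw}
H^i(\sM_*(\sP))=0\ \text{ for } i<0,\qquad \sV^i(G,\sP)=\emptyset\ \text{ for } i>g.
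\end{equation}
We can replace $g$ by the best constant for a given support.

\begin{cor}\label{loci}
Let $X\subset G$ be a closed subvariety, and let $q=\max_{W\subset X}\delta(W)$, so that $q\leq g$. For every perverse sheaf $\sP$ supported on $X$ and every $i>q$,
$$H^i(\sM_*(\sP))=0\qquad\text{and}\qquad\sV^i(G,\sP)=\emptyset.$$
Moreover, $H^q(G,\sP)\neq0$ for some $\bC$-perverse sheaf $\sP$ supported on $X$.
\end{cor}

\begin{proof}
Let $L$ be a rank-one local system or $\sL_G$. The support of $\sH^{-k}(\sP\otimes L)$ has dimension at most $k$. By Theorem \ref{artin}(a), this sheaf has no cohomology above degree $k+q$. The hypercohomology spectral sequence gives the vanishing.

Now choose a closed irreducible $W$ with $\delta(W)=q$, and put $K=\bC_W[\dim W]$. Then $K$ lies in nonpositive perverse degrees, and $H^q(G,K)\neq0$ by Theorem \ref{artin}(b). By the vanishing just proved, $H^q(G,K)\cong H^q(G,{}^p\sH^0(K))$.
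\end{proof}

\subsection{Affine and Stein varieties}
The last step of the next proof is a numerical criterion for affineness, in the tradition of Goodman \cite{Go}.

\begin{proof}[Proof of Theorem \ref{stein}]
Clearly (1) implies (2). Closed subvarieties of a Stein space are Stein, so (2) implies (3) by \cite{Ham}. Theorem \ref{artin}(b) shows that (3) implies (4).

Assume (4). We prove (1) by induction on $d=\dim X$. A Noetherian scheme is affine if its reduced irreducible components are affine. So we may assume that $X$ is irreducible, that $d>0$, and that every closed subscheme of smaller dimension is affine. The Cartier divisor $D=\bar f^*\partial G$ on $\overline X$ has complement $X$. As in Lemma \ref{big}, it is nef and big.

Let $\sI\subset\sO_X$ be a coherent ideal sheaf, and extend it to an ideal sheaf $\overline\sI$ on $\overline X$. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{La}, there is an ample divisor $H$ such that $H^1(\overline X,\overline\sI(H+P))=0$ for every nef divisor $P$. By Kodaira's lemma, $ND\sim H+E$ for some $N>0$ and some effective Cartier divisor $E$. Since $kD-E\sim H+(k-N)D$, we get
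$$H^1(X,\sI(-E))=\varinjlim_k H^1\big(\overline X,\overline\sI(kD-E)\big)=0.$$
The quotient $\sI/\sI(-E)$ is a coherent sheaf on the affine scheme $E\cap X$. Hence $H^1(X,\sI)=0$, and $X$ is affine by Serre's criterion.
\end{proof}

Gabber and Loeser \cite{GL} showed that the Mellin transformation on an affine torus is $t$-exact. We can now say exactly which supports in $G$ have this property.

\begin{cor}
A closed subvariety $X\subset G$ is affine if and only if $\sM_*(\sP)$ is concentrated in degree zero for every $\bC$-perverse sheaf $\sP$ supported on $X$.
\end{cor}

\begin{proof}
By Theorem \ref{stein}, $X$ is affine exactly when $q=0$ in Corollary \ref{loci}. If $q=0$, apply that corollary and \eqref{lmw}. If $q>0$, choose $\sP$ with $H^q(G,\sP)\neq0$. The complex $R\Gamma(G,\sP)$ is the derived fiber of $\sM_*(\sP)$ at the trivial character. So $\sM_*(\sP)$ has nonzero cohomology in a positive degree.
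\end{proof}

\subsection{Abelian duality spaces}
We first need the left-hand statement of \eqref{lmw} for coefficients of infinite rank. The argument follows those of \cite{GL,BSS,LMW}; see \cite{LMW4} for related results in infinite rank. We refer to \cite{KS,Schu} for the formalism of weakly constructible complexes.

\begin{lm}\label{lower}
Let $X$ be smooth of pure dimension $n$, and let $f:X\to G$ be proper and semi-small. For every local system $\sA$ of abelian groups on $X$,
$$H^i(X,\sA\otimes f^*\sL_G)=0\quad\text{for } i<n.$$
\end{lm}

\begin{proof}
A bounded weakly constructible complex $K$ lies in ${}^pD^{\geq0}$ if, for an adapted stratification, the costalk $i_x^!K$ at a point $x$ of a stratum $S$ has no cohomology below degree $\dim S$. For $K=Rf_*\sA[n]$, Poincar\'e duality gives $H^k(i_x^!K)\cong H_{n-k}(f^{-1}(x),\sA)$. Hence $K\in{}^pD^{\geq0}$ by semi-smallness. So it suffices to prove that
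$$H^i(G,K\otimes\sL_G)=0\quad\text{for all } K\in{}^pD^{\geq0}\text{ and } i<0.$$
We use induction on $m$. If $m=0$, this group is the compactly supported cohomology of the pullback of $K$ to the universal cover $\bC^g$. It vanishes because $\bC^g$ is Stein \cite[Theorem 10.3.8]{KS}.

Next we treat $G=\bC^*$ directly. Let $U$ be the open stratum. The costalks at the remaining points have no cohomology in negative degrees, and $K|_U$ has no cohomology sheaves below degree $-1$. So it is enough to see that $H^0(U,\sH^{-1}(K)\otimes\sL_G)=0$. A section is a monodromy-invariant Laurent polynomial with coefficients in a stalk of $\sH^{-1}(K)$. A loop around the origin shifts its degree, so it is zero.

Now let $m>0$, and let $p:G\to G'=G/\bC^*$ be the quotient by a factor of $T$. A splitting of fundamental groups gives $\sL_G\cong\sL_1\otimes p^*\sL_{G'}$, where $\sL_1$ restricts to $\sL_{\bC^*}$ on the fibers. Put $K'=Rp_*(K\otimes\sL_1)$. The functor $Rp_*$ commutes with direct sums of copies of a weakly constructible complex, so
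$$H^i(G,K\otimes\sL_G)\cong H^i(G',K'\otimes\sL_{G'}).$$
Stratify $G'$ so that $p$ and $K$ are locally topologically trivial over each stratum $S$. For $x\in S$, let $K_x$ be the $!$-restriction of $K$ to $p^{-1}(x)\cong\bC^*$. Then $K_x[\dim S]\in{}^pD^{\geq0}$, and base change gives $i_x^!K'\cong R\Gamma(\bC^*,K_x\otimes\sL_{\bC^*})$. By the case of $\bC^*$, we have $K'\in{}^pD^{\geq0}$, and the induction hypothesis applies.
\end{proof}

\begin{lm}\label{criterion}
Let $X$ be smooth and connected, with proper Albanese map $f:X\to G$. Let $Q$ be either $\pi_1(X)$ or $H_1(X,\bZ)$.
\begin{enumerate}
\item[(i)] The largest $i$ with $H^i(X,\bZ[Q])\neq0$ is $h(X)$.
\item[(ii)] Suppose that $H^i(X,\sA\otimes f^*\sL_G)=0$ for all local systems $\sA$ and all $i<d$. Then $h(X)\geq d$. If $h(X)=d$, then $X$ is both a duality space and an abelian duality space of dimension $d$.
\end{enumerate}
\end{lm}

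\begin{proof}
(i) The groups $H^i(X,\bZ[Q])$ are computed by a finite complex $C$ of finitely generated free $\bZ[Q]$-modules, and $C\otimes_{\bZ[Q]}\bQ$ computes $H^*(X,\bQ)$. By Theorem \ref{main}(a), $C$ is exact above degree $h(X)$. If it were also exact in degree $h(X)$, the same would hold for $C\otimes_{\bZ[Q]}\bQ$. This would contradict Theorem \ref{main}(b).

(ii) Let $R=\bZ$ or $\bF_p$. With the diagonal action, $R[Q]\otimes\bZ[\pi_1(G)]$ is a nonzero free $R[Q]$-module. So it contains $R[Q]$ as a direct summand, and $H^i(X,R[Q])=0$ for $i<d$. By (i), $h(X)\geq d$. If equality holds, then $H^*(X,\bZ[Q])$ is nonzero exactly in degree $d$. It has no $p$-torsion, because $H^{d-1}(X,\bF_p[Q])=0$.
\end{proof}

By (i) and Theorem \ref{main}, a duality space or abelian duality space of any dimension $d$ with proper Albanese map has homotopy dimension exactly $d$.

\begin{proof}[Proof of Theorem \ref{conj}]
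We always have $h(X)\geq n$, and condition (4) says that $h(X)=n$. By Theorem \ref{main}, this is equivalent to (3), and it follows from (5). By Lemma \ref{criterion}(i), it also follows from either (1) or (2).

Conversely, suppose that $h(X)=n$. By \eqref{fiber}, every irreducible $W\subset X$ satisfies
$$2\dim W-\dim\alb(W)\leq\dim W+\delta(W)\leq n.$$
This says that $\alb$ is semi-small. Theorem \ref{main}(a) now gives (5). Lemmas \ref{lower} and \ref{criterion}(ii) give (1) and (2).
\end{proof}

For Theorem \ref{class}, we use the structure of simple perverse sheaves. By \cite[Theorem 1.5]{LMW}, every simple $\bC$-perverse sheaf on $G$ has the form
\begin{equation}\label{simple}
L\otimes\pi^*\sP'[\dim G''].
\end{equation}
Here $L$ is a rank-one local system, $G''$ is a possibly trivial semi-abelian subvariety, $\pi:G\to G/G''$ is the quotient map, and $\sP'$ is perverse with nonzero Euler characteristic.

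Write $g(G'')$ for the dimension of the abelian part of $G''$, so that $b_1(G'')=\dim G''+g(G'')$. The bundle $\pi$ is topologically trivial, and $H^*(G'',\sL_{G''})$ is $\bZ$, placed in degree $b_1(G'')$. Hence, for any $\sP'$, there is an isomorphism of complexes of vector spaces
\begin{equation}\label{shift}
\sM_*\big(L\otimes\pi^*\sP'[\dim G'']\big)\cong\sM_*(\sP')[-g(G'')].
\end{equation}

\begin{proof}[Proof of Theorem \ref{class}]
Let $f:X\to G$ be the Albanese map, and put $a=a(X)$.

\emph{Step 1: sufficiency.} Let $B$ be a semi-abelian variety acting faithfully on $X$, with $g(B)=a$. A morphism from a product of irreducible varieties to $G$ is a sum of morphisms from the factors. Applied to $B\times X\to X\to G$, this shows that $f$ is equivariant for a homomorphism $B\to G$. Its kernel is finite, because $f$ is finite and the action is faithful.

Choose a subgroup of finite index in $\pi_1(G)$ which contains $\pi_1(B)$ as a direct summand. Let $\widetilde G\to G$ be the corresponding isogeny, so that $B$ embeds in $\widetilde G$. The variety $\widetilde X=X\times_G\widetilde G$ is connected, and $\widetilde X\to\widetilde G$ is finite and $B$-equivariant. By descent, this map is the pullback of a finite morphism $X'\to G'=\widetilde G/B$. Here $X'$ is smooth and $\widetilde X\to X'$ is a principal $B$-bundle. Topologically, $\widetilde X\cong X'\times B$.

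For a local system $\sA$ on $X$, Shapiro's lemma and the Leray spectral sequence give
$$H^i(X,\sA\otimes\sL_G)\cong H^i(\widetilde X,\sA\otimes\sL_{\widetilde G})\cong H^{i-b_1(B)}(X',\sA'\otimes\sL_{G'}),$$
where $\sA'$ is the restriction of $\sA$ to $X'\times\{1\}$. By Lemma \ref{lower}, this group vanishes for $i<\dim X'+b_1(B)=n+a$. So $h(X)\geq n+a$ by Lemma \ref{criterion}(ii).

Suppose that $b_i(X)=0$ for $i>n+a$. Then $h(X)=n+a$, and $X$ is an abelian duality space of that dimension. Moreover, $\widetilde X$ has homotopy dimension at most $n+a$. By the K\"unneth formula, $b_i(X')=0$ for $i>\dim X'$. As $X'$ is finite over $G'$, its Albanese map is proper. This proves (i) and (ii).

\emph{Step 2: a subgroup of $G$.} Conversely, let $X$ be an abelian duality space of dimension $n+q$. By Lemma \ref{criterion}(i), $h(X)=n+q$. It remains to show that $a\geq q$.

Put $Z=f(X)$. Since $f$ is finite and $X$ is smooth, $f_*\bC_X[n]=\bigoplus_j\sP_j$, where the $\sP_j$ are simple perverse sheaves with support $Z$. One of them is the intersection complex $IC_Z$. Each $\sM_*(\sP_j)$ is a direct summand of $R\Gamma(X,\bC[H_1(X,\bZ)])[n]$, so it is concentrated in degree $q$.

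Write $\sP_j$ in the form \eqref{simple}, with subgroup $G_j$ and perverse sheaf $\sP'_j$. By generic vanishing \cite[Corollary 1.3]{LMW}, the rank of $H^0(\sM_*(\sP_j'))$ is the Euler characteristic of $\sP_j'$, which is nonzero. By \eqref{shift}, $\sM_*(\sP_j)\neq0$ and $g(G_j)=q$ for all $j$.

Let $G_Z$ be the identity component of the stabilizer of $Z$. It contains every $G_j$. Up to shift, $IC_Z$ is pulled back from $G/G_Z$. So \eqref{shift} and \eqref{lmw} show that $\sM_*(IC_Z)$ vanishes below degree $g(G_Z)$, which gives $g(G_Z)\leq q$. Hence each $G_Z/G_j$ is an affine torus. The identity component $G^\sharp$ of $\bigcap_jG_j$ therefore satisfies $g(G^\sharp)=q$.

\emph{Step 3: lifting the action.} Translations by $G^\sharp$ preserve the isomorphism class of each $\sP_j$, and hence that of $f_*\bC_X$. Let $U\subset Z$ be the set of smooth points near which $f_*\bC_X$ is locally constant. It is a dense $G^\sharp$-invariant Zariski open set. The fibers of $f$ over $U$ have constant cardinality, so $f$ is \'etale over $U$.

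The group $\pi_1(G^\sharp)$ maps to $\pi_1(U)$, and so it acts on the finite fiber of $f$. Let $B\to G^\sharp$ be the isogeny defined by the kernel of this action. By covering space theory, the action of $G^\sharp$ on $U$ lifts to an action of $B$ on $f^{-1}(U)$. It is algebraic, because the covering is finite \'etale. It extends to $X$, because $B\times X$ is normal and $f$ is finite. Its kernel is finite, so $a\geq g(B)=q$.
\end{proof}

We end with two examples. The first shows that Theorem \ref{conj} cannot be reduced to the case of varieties which are proper over an affine variety.

\begin{ex}\label{cousin}
Let $E$ be an elliptic curve, and let $B$ be the extension of $E$ by $\bC^*$ given by a non-torsion $L\in\Pic^0(E)$. Since $H^0(E,L^k)=0$ for $k\neq0$, Laurent expansion along the fibers shows that every holomorphic function on $B$ is constant. Let $s_1,s_2$ be a basis of the sections of a line bundle of degree two on $E$, and set
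$$X=\{(x_1-1)s_1+(x_2-1)s_2=0\}\subset G=B\times(\bC^*)^2.$$
This is a smooth connected closed threefold, so its Albanese map is proper. A general pair $(x_1,x_2)$ determines the point of $E$ up to two choices, and hence $\delta(X)=0$. Every other irreducible subvariety has $\delta\leq g=1$. Thus $h(X)=3$, and $X$ is an abelian duality space of dimension three.

However, $X$ contains the noncompact variety $B\times\{(1,1)\}$ as a closed subset. So it admits no proper holomorphic map to a Stein space.
\end{ex}

\begin{ex}\label{acyclic}
Let $F$ be a smooth affine surface with the integral homology of a point and with $\pi_1(F)\neq1$ \cite{GuM}. Let $A$ be an abelian surface, and put $X=A\times F$. By the K\"unneth formula, $X$ is an abelian duality space of dimension $4=\dim X$, and $b_i(X)=0$ for $i>4$.

Let $I$ be the augmentation ideal of $\bZ[\pi_1(F)]$. Then $H^1(F,I)\neq0$, so $H^5(X,I)\neq0$. Hence $X$ is not homotopy equivalent to a four-dimensional complex. Here $X$ is a closed subvariety of a commutative algebraic group $A\times\bC^N$, but its Albanese map is not proper.
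\end{ex}

\end{document}
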